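\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Push}{\operatorname{Push}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent{\it #1.} }{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf On the Fundamental Group of the Complement\\[1mm]
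of a Fiber in a Lefschetz Fibration}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
\begin{quote}
{\footnotesize
The fundamental group of the complement of a fiber in a Lefschetz fibration
over $S^2$ contains a central element, the meridian, which obstructs sections
and multisections. We determine all pairs which arise in this way. A finitely
presented group $G$ with a central element $z$ occurs if and only if $z$ has
finite order in the abelianization of $G$. Above an explicit bound, it occurs in
genus $g$ if and only if $z^{g-1}$ is a product of commutators. When $z$ has
finite order, the pair comes from a holomorphic Lefschetz fibration if and only
if $G/\langle z\rangle$ is the fundamental group of a smooth projective variety.
As a consequence we describe all possibilities for the degrees and genera of
singular multisections. The case of cyclic groups answers a question of Baykur
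and Hamada.}
\end{quote}

\section{Introduction}\label{s:intro}

Let $f:X\lra S^2$ be a Lefschetz fibration of genus $g\ge2$ on a closed
4-manifold and let $F$ be a regular fiber. The group
$G(f)=\pi_1(X\setminus F)$ is the quotient of $\pi_1(F)$ by the vanishing cycles.
A small positive loop around $F$ defines a central element $z(f)\in G(f)$, which
we call {\em the meridian}, and $\pi_1(X)=G(f)/\langle z(f)\rangle$. We say that
$f$ {\em realizes} a pair $(G,z)$ if some isomorphism $G(f)\simeq G$ takes $z(f)$
to $z$. Our aim is to decide which pairs can be realized.

It is known that $\pi_1(X)$ can be any finitely presented group. This follows
from the theorems of Gompf \cite{Gom} and Donaldson \cite{Don}, and direct
constructions were given by Amor\'os, Bogomolov, Katzarkov and Pantev \cite{ABKP}
and by Korkmaz \cite{Kor}. Much less is known about the meridian. It is trivial
as soon as $f$ has a continuous section, in particular for every fibration
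obtained from a Lefschetz pencil, and fibrations over $S^2$ without sections
were found only recently, by Baykur and Hamada \cite{BH}. They ask whether every
Lefschetz fibration over $S^2$ has a 2-section \cite[Question 21]{BH}, and they
leave open whether the fiber class is always primitive. In our terms, these
questions ask whether $z(f)^2$, or even $z(f)$, must lie in the commutator
subgroup of $G(f)$ (cf.\ Proposition~\ref{p:necessary}). They concern the
abelianization of the pair, while we shall treat the pair itself.

The construction has three steps.

\begin{itemize}
\item We write $G$ as a quotient of a free group of rank $g$ and lift $z$ to a
basis element $y$. Conjugation by $y$ induces the identity on $G$. If $z^{g-1}$
is a product of commutators, we factor this conjugation into Nielsen moves each
of which induces the identity on $G$.

\item We regard the free group as the fundamental group of a handlebody. The
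Nielsen moves become handle slides, and the factorization becomes a relation
among Dehn twists about curves which are trivial in $G$.

\item This relation contains negative twists. Starting from one fibration on an
algebraic surface, we show that each of them is a product of positive twists
about curves which are again trivial in $G$.
\end{itemize}

The outcome is the following theorem. We write $G^{\ab}=G/[G,G]$.

\begin{Theorem}\label{t:main}
Let $G$ be a finitely presented group and $z\in G$ a central element. Suppose that
$G/\langle z\rangle$ is generated by $d\ge0$ elements.
\begin{enumerate}
\item If a Lefschetz fibration of genus $g\ge2$ realizes $(G,z)$, then
$z^{g-1}\in[G,G]$.
\item If $z^{g-1}\in[G,G]$ and $g\ge 2d+3$, then a Lefschetz fibration of genus
$g$ realizes $(G,z)$.
\end{enumerate}
In particular, $(G,z)$ can be realized if and only if the image of $z$ in
$G^{\ab}$ has finite order.
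\end{Theorem}

Thus every central extension of a finitely presented group $\Gamma$ by a finite
cyclic group occurs. By the exact sequence
$H_2(\Gamma)\to\langle z\rangle\to G^{\ab}$, a central extension by $\Z$ occurs
exactly when its class is nonzero in $H^2(\Gamma,\mathbf Q)$.

For meridians of finite order we also solve the problem in the holomorphic
category. A group is called {\em projective} if it is the fundamental group of a
smooth connected complex projective variety.

\begin{Theorem}\label{t:hol}
Let $G$ be a group and $z\in G$ a central element of finite order. Then $(G,z)$ is
realized by a holomorphic Lefschetz fibration over $\BP^1$ if and only if
$G/\langle z\rangle$ is projective. The total space can be chosen with ample
canonical bundle.
\end{Theorem}

This statement is false for elements of infinite order (Remark~\ref{r:heis}), and
we do not classify those in the holomorphic case. Nor do we determine the least
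genus in which a given pair occurs.

The paper is arranged as follows. Section~\ref{s:meridian} expresses the meridian
by the monodromy and proves the first part of Theorem~\ref{t:main}.
Section~\ref{s:free} contains the calculation in the free group. In
Section~\ref{s:seed} we construct the initial fibration and a handlebody adapted
to it, and in Section~\ref{s:positive} we finish the proof of
Theorem~\ref{t:main}. Theorem~\ref{t:hol} is proved in Section~\ref{s:hol}.
Section~\ref{s:multi} gives the application to multisections.

Several of our tools have earlier models. Handle slides and Luft's theorem
\cite{Luft} are classical. Replacing negative twists by means of a positive
relation is a standard device; see \cite{ABKP} for the use of positive relations
to control fundamental groups. Our initial fibration is a relative of the
Matsumoto--Cadavid--Korkmaz fibrations, which play a similar role in \cite{Kor}.
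The commutativity argument in Lemma~\ref{l:conj} is that of Whitehead's lemma on
$K_1$. Section~\ref{s:hol} is a twisted form of the Godeaux--Serre construction
\cite{Ser}. Related constructions of central extensions as fundamental groups of
projective varieties are due to Sommese and Van de Ven \cite{SV}, Catanese and
Koll\'ar \cite{CK} and Campana \cite{Cam}.

\section{The meridian of a fiber}\label{s:meridian}

A {\em Lefschetz fibration} is a smooth map $f:X\lra S^2$ from a closed connected
oriented 4-manifold whose critical points have the form
$(w_1,w_2)\mapsto w_1w_2$ in orientation preserving charts. We require that the
critical values are distinct, that the regular fibers are connected of genus
$g\ge2$, and that no vanishing cycle bounds a disk in the fiber. For the basic
theory see \cite[Chapter 8]{GS}.

Let $\Sigma$ be a closed oriented surface of genus $g$, let $p\in\Sigma$, and set
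$\pi=\pi_1(\Sigma,p)$. A {\em curve} on $\Sigma$ means a simple closed curve in
$\Sigma\setminus\{p\}$, and $T_c\in\Mod(\Sigma,p)$ is the positive Dehn twist
about $c$. We use the Birman exact sequence \cite[Section 4.2]{FM}
\begin{equation}\label{eq:birman}
1\lra\pi\stackrel{\Push}{\lra}\Mod(\Sigma,p)\lra\Mod(\Sigma)\lra1,
\end{equation}
normalized so that $\Push(\gamma)$ acts on $\pi$ by
$x\mapsto\gamma x\gamma^{-1}$.

\begin{Lemma}\label{l:monodromy}
Suppose that
\begin{equation}\label{eq:fact}
T_{c_1}\cdots T_{c_n}=\Push(\gamma)\quad\text{in }\Mod(\Sigma,p).
\end{equation}
Then there is a Lefschetz fibration $f$ of genus $g$ with
\[
G(f)=\pi/\langle\!\langle c_1,\dots,c_n\rangle\!\rangle,\qquad
z(f)=\gamma^{\epsilon},
\]
where the sign $\epsilon=\pm1$ depends only on the orientation conventions.
Every Lefschetz fibration arises in this way, and $z(f)$ is central.
\end{Lemma}

\begin{pf}
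A curve which bounds a disk in $\Sigma$ has trivial twist in $\Mod(\Sigma,p)$ and
is trivial in $\pi$, so we may discard such curves. Let $Y\lra D^2$ be the
Lefschetz fibration over the disk with vanishing cycles $c_i$. It has a section
through $p$, and $\pi_1(Y)=\pi/\langle\!\langle c_1,\dots,c_n\rangle\!\rangle$.
The total monodromy is trivial in $\Mod(\Sigma)$, so
$\partial Y\simeq\Sigma\times S^1$, and we obtain $X$ by attaching
$\Sigma\times D^2$. By (\ref{eq:birman}) every Lefschetz fibration has this form.

Let $\tau\in\pi_1(\partial Y)$ be the boundary of the section, oriented so that
conjugation by $\tau$ acts on $\pi$ as the mapping class (\ref{eq:fact}). As
$\pi$ has trivial center, the center of $\pi_1(\partial Y)\simeq\pi\times\Z$ is
generated by $\gamma^{-1}\tau$. The meridian also generates this center, so it is
$(\gamma^{-1}\tau)^{\pm1}$, with a sign determined by its projection to
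$\partial D^2$. Finally, $\pi_1(\partial Y)\to\pi_1(Y)$ is surjective and kills
$\tau$.
\end{pf}

Let $m(f)$ be the {\em divisibility} of the fiber class, that is, the largest
integer dividing $[F]$ in $H_2(X,\Z)$ modulo torsion. The next proposition proves
the first part of Theorem~\ref{t:main}.

\begin{Proposition}\label{p:necessary}
The order of $z(f)$ in $G(f)^{\ab}$ is $m(f)$, and $m(f)$ divides $g-1$.
\end{Proposition}

\begin{pf}
The manifold $X$ has a symplectic form for which $F$ is symplectic
\cite[Theorem 10.2.18]{GS}. Hence $c_1(X)\cdot F=2-2g$, and $[F]$ is not torsion.
In the exact sequence
\[
H_2(X)\lra H_2(X,X\setminus F)\simeq\Z\lra H_1(X\setminus F)
\]
the first map is the intersection with $F$ and the second takes $1$ to the
meridian. By Poincar\'e duality the image of the first map is $m(f)\Z$. This gives
the first assertion.

Write $[F]=m(f)A$ modulo torsion. Then $A^2=0$. Since $c_1(X)$ is characteristic,
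$c_1(X)\cdot A$ is even. Therefore $2m(f)$ divides $2-2g$.
\end{pf}

\section{Conjugation by a central element}\label{s:free}

Let $\Phi$ be a free group of rank $g$ and $\rho:\Phi\lra G$ a surjection. Set
\[
\cA=\{\alpha\in\operatorname{Aut}(\Phi)\mid\rho\circ\alpha=\rho\}.
\]
Given a basis $B$ of $\Phi$, an element $a\in B$ and
$u,v\in\langle B\setminus\{a\}\rangle$, we denote by $[a\mapsto uav]_B$ the
automorphism which takes $a$ to $uav$ and fixes the other elements of $B$.

\begin{Definition}{\rm
An automorphism is {\em elementary} if it equals $[a\mapsto at]_B$ for some basis
$B$ and distinct elements $a,t\in B$ with $\rho(t)=1$. We denote by
$\cE\subset\cA$ the subgroup generated by the elementary automorphisms.}
\end{Definition}

Since all bases are allowed, $\cE$ is normal in $\cA$. Replacing $a$ or $t$ by its
inverse, we see that $[a\mapsto at^{\pm1}]_B$ and $[a\mapsto t^{\pm1}a]_B$ are all
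elementary. We write $\equiv$ for equality in $\cA/\cE$.

\begin{Lemma}\label{l:mult}
Let $a,t$ be distinct elements of a basis $B$ with $\rho(t)=1$. If
$u\in\langle B\setminus\{a,t\}\rangle$ and $\rho(u)=1$, then $[a\mapsto au]_B$ and
$[a\mapsto ua]_B$ belong to $\cE$.
\end{Lemma}

\begin{pf}
The automorphism $[a\mapsto atu]_B$ is elementary with respect to the basis
obtained by replacing $t$ by $tu$, and
\[
[a\mapsto au]_B=[a\mapsto at]_B^{-1}\circ[a\mapsto atu]_B .
\]
For the second automorphism replace $a,u$ by $a^{-1},u^{-1}$.
\end{pf}

\begin{Lemma}\label{l:conj}
Let $t_1,t_2$ be distinct elements of a basis $B$ with $\rho(t_1)=\rho(t_2)=1$.
Set $W=\langle B\setminus\{t_1,t_2\}\rangle$ and
\[
C_i^B(w)=[t_i\mapsto wt_iw^{-1}]_B\in\cA\qquad(w\in W,\ i=1,2).
\]
\begin{enumerate}
\item We have $C_1^B(w)\equiv C_2^B(w)$.
\item If $\rho(w)\in[G,G]$, then $C_1^B(w)\in\cE$.
\end{enumerate}
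\end{Lemma}

\begin{pf}
Each of the changes of basis
\[
(t_1,t_2)\to(t_1t_2,\,t_2)\to(t_1t_2,\,t_1^{-1})\to(t_2,\,t_1^{-1})
\]
is given by an elementary automorphism. So $\cE$ contains the automorphism
$\sigma$ which fixes $W$ and takes $(t_1,t_2)$ to $(t_2,t_1^{-1})$. The first
assertion follows from $\sigma C_1^B(w)\sigma^{-1}=C_2^B(w)$.

Let $c(w)\in\cA/\cE$ be the common class. Then $c(ww')=c(w')c(w)$. The
automorphisms $C_1^B(w)$ and $C_2^B(w')$ commute, so $c$ is a homomorphism from
$W$ onto an abelian group. By Lemma~\ref{l:mult} it kills $W\cap\ker\rho$. Since
$\rho(W)=G$, it factors through $G^{\ab}$.
\end{pf}

\begin{Proposition}\label{p:inner}
Let $B=\{y,x_1,\dots,x_{g-3},t_1,t_2\}$ be a basis of $\Phi$ with
$\rho(t_1)=\rho(t_2)=1$. Suppose that $z=\rho(y)$ is central and that
$z^{g-1}\in[G,G]$. Then the inner automorphism $\iota_y:w\mapsto ywy^{-1}$ belongs
to $\cE$.
\end{Proposition}

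\begin{pf}
The automorphism $\iota_y$ is the product of the $g-1$ commuting automorphisms
\[
\kappa_a=[a\mapsto yay^{-1}]_B,\qquad a\in B\setminus\{y\},
\]
which lie in $\cA$ because $z$ is central. We claim that
\begin{equation}\label{eq:claim}
\kappa_a\equiv C_1^B(y)\qquad\text{for all }a\in B\setminus\{y\}.
\end{equation}
For $a=t_1,t_2$ this follows from Lemma~\ref{l:conj}. Let $a=x$ be one of the
$x_i$. Set $x'=xt_2$ and consider the two bases
\[
B'=(B\setminus\{t_2\})\cup\{x'\},\qquad B''=(B\setminus\{x\})\cup\{x'\}.
\]
Both contain $y$ and $t_1$. Let $\kappa'=[x\mapsto yxy^{-1}]_{B'}\in\cA$.

We have $\kappa_x(x')=vx'$ with $v=yxy^{-1}x^{-1}\in\ker\rho$. Hence, by
Lemma~\ref{l:mult} with $t=t_1$,
\[
\kappa_x=[x'\mapsto vx']_{B'}\circ\kappa'\equiv\kappa' .
\]
Next, $\kappa'$ fixes $B''\setminus\{t_2\}=B'\setminus\{x\}$. From
$t_2=x^{-1}x'$ we find
\[
\kappa'(t_2)=yt_2y^{-1}u,\qquad u=y\,x'^{-1}y^{-1}x'\in\ker\rho .
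\]
Using Lemma~\ref{l:mult} again, and then Lemma~\ref{l:conj} for $B''$, we obtain
\[
\kappa'=C_2^{B''}(y)\circ[t_2\mapsto t_2u]_{B''}
\equiv C_2^{B''}(y)\equiv C_1^{B''}(y).
\]
Finally $C_1^{B''}(y)=C_1^B(y)$, because $B\setminus\{t_1\}$ and
$B''\setminus\{t_1\}$ generate the same subgroup. This proves (\ref{eq:claim}).

It follows that $\iota_y\equiv C_1^B(y^{g-1})$, and this automorphism lies in
$\cE$ by Lemma~\ref{l:conj}.
\end{pf}

\section{A positive relation over a free group}\label{s:seed}

Fix integers $r\ge1$ and $g\ge2r+1$. Let $\Lambda$ be the free group with basis
$\lambda_1,\dots,\lambda_r$.

\begin{Lemma}\label{l:seed}
There are curves $v_1,\dots,v_N$ on $\Sigma$ and a surjection
$\psi:\pi\lra\Lambda$ with the following properties.
\begin{enumerate}
\item The product of the twists $T_{v_i}$, in some order, is $1$ in
$\Mod(\Sigma,p)$.
\item Every $v_i$ is killed by $\psi$.
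\item The curves $v_1$ and $v_2$ meet transversally in one point.
\end{enumerate}
\end{Lemma}

\begin{pf}
Set $k=g-2r+1\ge2$. Take a compact Riemann surface $C$ of genus $r$ with a double
cover $x:C\lra\BP^1$ which is branched over $0$ and $\infty$, but over no root of
$x^{2k}-1$. Let $R\subset C\times\BP^1$ be given by
\[
(x^k+1)t^2+(x^k-1)=0 .
\]
In $\BP^1\times\BP^1$ this equation defines a smooth double cover of the $x$-line,
branched over the roots of $x^{2k}-1$. So $R$ is the fiber product of two double
covers with disjoint branch loci, and it is smooth. If $q\in C$ is the pole of
$x$, then $\cO(R)$ is the square of $\cO_C(kq)\boxtimes\cO(1)$. Hence there is a
smooth double cover $S\lra C\times\BP^1$ branched along $R$, with equation
\[
w^2=(x^k+1)t^2+(x^k-1).
\]

Consider $t:S\lra\BP^1$. A general fiber is a double cover of $C$ with $2k$ branch
points, so its genus is $2r-1+k=g$. All fibers are reduced, so the critical
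points are isolated. Over a point of $C$ with $x=1$ the equation reads
$w^2=2t^2$, and this gives a holomorphic section. Near the point $x=0$, $t=1$ take
coordinates with
\[
x=\xi^2,\qquad \eta=w/\sqrt{t^2+1},\qquad s=(t^2-1)/(t^2+1).
\]
There the fibration is $s=\eta^2-\xi^{2k}$, a singularity of type $A_{2k-1}$.

Replace the function $t$ by a small Morsification in a small ball around each
critical point. The balls can be chosen disjoint from the section. The resulting
map has only Lefschetz critical points, with distinct critical values. Identify a
general fiber outside the balls with $\Sigma$, so that the section passes through
$p$. Because of the section, a complete system of vanishing cycles satisfies the
first property. The singularity $A_{2k-1}$ has a distinguished system of vanishing
cycles which is a chain of $2k-1\ge3$ curves \cite[Section 2.9]{AGV}. Extending it
to a complete system gives the third property.

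The map $\Sigma\lra C$ is a branched double cover, so it is surjective on
fundamental groups. It extends to $S$, so it kills all vanishing cycles. We define
$\psi$ by composing with a surjection $\pi_1(C)\lra\Lambda$.
\end{pf}

We now recall what we need about a handlebody $H$ with $\partial H=\Sigma$. A
{\em disk curve} is a curve which bounds an embedded disk in $H$. A {\em cut
system} is a set of $g$ disjoint disk curves whose disks cut $H$ into a ball. A
basis of the free group $\pi_1(H,p)$ is {\em dual} to a cut system if its $i$-th
element is represented by a loop which crosses the $i$-th disk once and misses
the others. Every disk curve is disjoint from some cut system, and the twist about
a disk curve extends to $H$ and acts trivially on $\pi_1(H,p)$. The following three
results are classical.

\begin{itemize}
\item[(H1)] Every automorphism of $\pi_1(H,p)$ is induced by a homeomorphism of
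$(H,p)$. Hence every basis is dual to a cut system \cite{McM}.
\item[(H2)] Any two cut systems are joined by a finite sequence of cut systems in
which consecutive members are disjoint up to isotopy in $\Sigma$ \cite{Waj}.
\item[(H3)] If an element of $\Mod(\Sigma)$ extends to $H$ and induces the trivial
outer automorphism of $\pi_1(H)$, then it is a product of twists about disk curves
and their inverses \cite{Luft}.
\end{itemize}

\begin{Lemma}\label{l:handlebody}
In the situation of Lemma~\ref{l:seed}, there is a handlebody $H$ with
$\partial H=\Sigma$, with a cut system $m_1,\dots,m_g$ and a dual basis
$e_1,\dots,e_g$, such that $m_g=v_1$, the map $\psi$ factors through
$\pi_1(H,p)$, and
\[
\psi(e_i)=\lambda_i\quad(i\le r),\qquad\psi(e_i)=1\quad(i>r).
\]
\end{Lemma}

\begin{pf}
A regular neighborhood of $v_1\cup v_2$ is a one-holed torus whose fundamental
group is killed by $\psi$. Collapse it to a point $p'$. We obtain a closed surface
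$\Sigma'$ of genus $g-1\ge2$ and a surjection $\psi':\pi_1(\Sigma',p)\lra\Lambda$.

Represent $\psi'$ by a map to a wedge of circles which is transverse to the
midpoints of the circles. The preimage of the midpoints is a union of disjoint
simple closed curves. Extend the isotopy classes of the essential ones to a pants
decomposition of $\Sigma'$. Each curve of this decomposition can be moved off the
preimage, so it is killed by $\psi'$. Thus $\psi'$ factors through the fundamental
group of the handlebody $H'$ in which these curves bound disks.

By Nielsen's theorem \cite[Proposition I.2.12]{LS}, the group $\pi_1(H',p)$ has a
basis which $\psi'$ maps to $(\lambda_1,\dots,\lambda_r,1,\dots,1)$. By (H1) this
basis is dual to a cut system $m_1,\dots,m_{g-1}$, which we may assume to miss
$p'$. Let $H$ be the boundary connected sum of $H'$, at $p'$, with a solid torus
in which $v_1$ bounds a disk. The additional basis element $e_g$ is represented
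by $v_2$, so it is killed by $\psi$.
\end{pf}

\section{Removing negative twists and proof of Theorem 1.1}\label{s:positive}

Let $G,z,d,g$ be as in the second part of Theorem~\ref{t:main}. We apply
Section~\ref{s:seed} with $r=d+1$. Note that $g\ge2r+1$, and hence $g-r\ge2$.
Choose a surjection $\Lambda\lra G$ with $\lambda_1\mapsto z$. Composing it with
$\psi$ we obtain a surjection
\[
\rho:\Phi=\pi_1(H,p)\lra G,\qquad\rho(e_1)=z,\quad\rho(e_{g-1})=\rho(e_g)=1 .
\]
Let $K$ be the kernel of the composite $\pi\lra\Phi\lra G$. Since $K$ is normal,
it makes sense to say that a curve lies in $K$. All disk curves and all $v_i$ lie
in $K$.

\begin{Definition}{\rm
Let $P\subset\Mod(\Sigma,p)$ be the monoid generated by the positive twists about
curves in $K$, and let $U=P\cap P^{-1}$ be its group of invertible elements. We
call a curve $c$ in $K$ {\em reversible} if $T_c\in U$.}
\end{Definition}

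\begin{Lemma}\label{l:rules}
\begin{enumerate}
\item If $h_1,\dots,h_n\in P$ and $h_1\cdots h_n\in U$, then every $h_i$ lies in
$U$.
\item If $h\in\Mod(\Sigma,p)$ preserves $K$, then it takes reversible curves to
reversible curves. This applies to the twists about curves in $K$ and to all
$\Push(\gamma)$.
\item A curve in $K$ which meets a reversible curve transversally in one point is
reversible.
\item For a nonseparating curve, being reversible depends only on its isotopy
class in the closed surface $\Sigma$.
\end{enumerate}
\end{Lemma}

\begin{pf}
If $h=h_1\cdots h_n\in U$, then
$h_i^{-1}=h_{i+1}\cdots h_n\,h^{-1}\,h_1\cdots h_{i-1}\in P$. This proves (1).

If $h$ preserves $K$, then $hT_ch^{-1}=T_{h(c)}$ shows that $hPh^{-1}=P$. A twist
about a curve in $K$ induces the identity on $\pi/K$, and $\Push(\gamma)$ acts by
an inner automorphism. This proves (2).

If $c$ and $c'$ meet once, then $T_cT_{c'}$ takes $c$ to $c'$, so (3) follows
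from (2). Two nonseparating curves which are isotopic in $\Sigma$ differ by some
$\Push(\gamma)$, since after an ambient isotopy one can move the marked point
back to $p$ in the complement of the curve. So (4) also follows from (2).
\end{pf}

\begin{Lemma}\label{l:first}
The curves $m_1,\dots,m_g$ are reversible.
\end{Lemma}

\begin{pf}
The curve $m_g=v_1$ occurs in the relation of Lemma~\ref{l:seed}, so it is
reversible by Lemma~\ref{l:rules}(1). Let $\Sigma_0$ be the surface obtained by
cutting $\Sigma$ along $m_1,\dots,m_r$. A curve in $\Sigma_0$ is conjugate in
$\Phi$ to a word in $e_{r+1},\dots,e_g$, so it lies in $K$.

The genus of $\Sigma_0$ is $g-r\ge2$. Therefore the mapping class group of
$\Sigma_0$, fixing $p$ and the boundary pointwise, is generated by twists about
nonseparating curves of $\Sigma_0$ \cite[Corollary 4.16]{FM}. It acts transitively
on these curves, and $m_g$ is one of them. By Lemma~\ref{l:rules}(2) they are all
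reversible. Hence the image of the whole group lies in $U$, and this image
contains every $T_{m_i}$.
\end{pf}

\begin{Proposition}\label{p:disk}
Every disk curve is reversible.
\end{Proposition}

\begin{pf}
Suppose that all curves of some cut system are reversible. We claim that every
curve disjoint from this system is reversible.

Cutting $\Sigma$ along the system gives a disk $D$ with $2g-1$ holes and the
marked point $p$. All curves in $D$ lie in $K$, and all boundary twists map into
$U$. Filling each hole by a disk with a marked point gives a surjection from
$\Mod(D,p)$ to the pure braid group on $2g$ strands. Its kernel is generated by
the twists about the holes. The pure braid group is generated by the standard
elements $A_{ij}$, $i<j$, and the full twist is the product of all $A_{ij}$ in a
suitable order \cite[Section 9.3]{FM}. Here $A_{ij}$ is the image of the positive
twist about a curve $a_{ij}\subset D$, and the full twist is the image of the
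twist about the outer boundary. Thus the ordered product of the $T_{a_{ij}}$ is a
product of powers of boundary twists, and it lies in $U$. By
Lemma~\ref{l:rules}(1) every $T_{a_{ij}}$ lies in $U$. Together with the boundary
twists they generate $\Mod(D,p)$, and the claim follows.

Now Lemma~\ref{l:first}, (H2) and Lemma~\ref{l:rules}(4) show by induction that
all cut systems consist of reversible curves. Every disk curve is disjoint from a
cut system, so the claim applies to it.
\end{pf}

Let $\cH\subset\Mod(\Sigma,p)$ be the subgroup of mapping classes which extend to
$H$. It acts on $\Phi$. We use the notation of Section~\ref{s:free} for the
surjection $\rho$.

\begin{Proposition}\label{p:slide}
Every element of $\cE$ is induced by an element of $U\cap\cH$.
\end{Proposition}

\begin{pf}
It suffices to treat an elementary automorphism $[a\mapsto at]_B$. By (H1) the
basis $B$ is dual to a cut system. Let $m_a$ and $m_t$ be the curves
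corresponding to $a$ and $t$. We regard $H$ as a ball, with $p$ on its boundary,
to which one handle is attached for each element of $B$.

Slide one foot of the handle $a$ along a simple loop which avoids $p$ and the
other foot, runs once over the handle $t$, and runs over no other handle. For the
appropriate foot and direction, the resulting homeomorphism of $H$ induces
$[a\mapsto at]_B$. On $\Sigma$ it is supported in the pair of pants which is a
neighborhood of the loop together with the boundary of the foot. So it is a
product of powers of the twists about the three boundary curves of this pair of
pants.

One of these curves is parallel to $m_a$, and it is reversible by
Proposition~\ref{p:disk}. Each of the other two crosses $m_t$ once and misses the
rest of the cut system. It is therefore conjugate to $t^{\pm1}$ in $\Phi$ and lies
in $K$. It is reversible by Proposition~\ref{p:disk} and Lemma~\ref{l:rules}(3).
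\end{pf}

\begin{Lemma}\label{l:generate}
The group $K$ is normally generated in $\pi$ by finitely many reversible curves.
\end{Lemma}

\begin{pf}
The subgroup $\Phi_1=\langle e_1,\dots,e_{g-1}\rangle$ surjects onto $G$. As $G$ is
finitely presented, the kernel of this surjection is normally generated by
finitely many elements $u_1,\dots,u_l\in\Phi_1$. Then $\ker\rho$ is normally
generated in $\Phi$ by $e_g,\,e_gu_1,\dots,e_gu_l$.

Each of these elements belongs to a basis of $\Phi$. By (H1) its conjugacy class
is represented by a curve which meets a disk curve transversally in one point.
This curve lies in $K$, so it is reversible by Proposition~\ref{p:disk} and
Lemma~\ref{l:rules}(3). We add $m_1,\dots,m_g$, which normally generate the kernel
of $\pi\lra\Phi$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{t:main}]
The first part is Proposition~\ref{p:necessary}. For the second part set $y=e_1$.
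By Propositions~\ref{p:inner} and \ref{p:slide} there is an element
$h\in U\cap\cH$ which acts on $\Phi$ as $\iota_y$. By (H3) there is a product $h'$
of twists about disk curves and their inverses which has the same image as $h$ in
$\Mod(\Sigma)$. It acts trivially on $\Phi$, and $h'\in U$ by
Proposition~\ref{p:disk}. From (\ref{eq:birman}) we get
\[
hh'^{-1}=\Push(\gamma)\in U
\]
for some $\gamma\in\pi$. Conjugation by the image of $\gamma$ in $\Phi$ equals
$\iota_y$. Since $\Phi$ has trivial center, this image is $y$. Hence $\gamma$ maps
to $z$ in $G$.

As $U\subset P$, we can write $\Push(\gamma)$ as a product of positive twists about
curves in $K$. For each curve $c$ of Lemma~\ref{l:generate}, append to this
product the twist $T_c$ followed by an expression of $T_c^{-1}$ as an element of
$P$. We obtain a factorization (\ref{eq:fact}) of $\Push(\gamma)$ whose curves
normally generate exactly $K$. By Lemma~\ref{l:monodromy} it defines a Lefschetz
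fibration of genus $g$ realizing $(G,z^{\epsilon})$. The hypotheses are unchanged
when $z$ is replaced by $z^{\epsilon}$, so $(G,z)$ is realized as well.

Finally, if $z$ has finite order $m$ in $G^{\ab}$, then every $g\ge2d+3$ with
$g\equiv1\pmod m$ satisfies the hypotheses of the second part.
\end{pf}

\section{Holomorphic Lefschetz fibrations}\label{s:hol}

In this section we prove Theorem~\ref{t:hol}. If $f:X\lra\BP^1$ is a holomorphic
Lefschetz fibration of genus at least $2$, then $(K_X+jF)^2>0$ for large $j$. So
the surface $X$ is projective, and $G(f)/\langle z(f)\rangle=\pi_1(X)$ is a
projective group.

Conversely, let $z$ have order $n$ and let $\Gamma=G/\langle z\rangle$ be
projective. Identify $\langle z\rangle$ with $\Z/n$ by $z\mapsto1$, and let
$e\in H^2(\Gamma,\Z/n)$ be the class of the extension $G$.

\begin{Lemma}\label{l:brauer}
There is a smooth connected projective variety $Y$ with $\pi_1(Y)=\Gamma$ and a
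line bundle $L$ on $Y$ such that $c_1(L)\bmod n$ is the pull-back of $e$.
\end{Lemma}

\begin{pf}
By the Lefschetz hyperplane theorem, applied after taking a product with $\BP^2$,
the group $\Gamma$ is the fundamental group of a smooth projective surface $Y_0$.
Regard $e$ as a class in $H^2(Y_0,\Z/n)\simeq H^2_{\text{\'et}}(Y_0,\mu_n)$. On a
smooth projective surface every class in $H^2_{\text{\'et}}(Y_0,\mathbf G_m)$ comes
from an Azumaya algebra \cite[II, Section 2]{Gro}. Let $Y\lra Y_0$ be the
Brauer--Severi variety of such an algebra for the image of $e$. It is a bundle of
projective spaces, so $\pi_1(Y)=\Gamma$, and the Brauer class becomes trivial on
$Y$. The Kummer sequence now gives $L$.
\end{pf}

Choose a line bundle $A$ on $Y$ such that $A$ and $A\otimes L$ are very ample. On
$Z=Y\times\BP^1\times\BP^2\times\BP^2$ consider
\[
\cM_1=(A\otimes L)\boxtimes\cO(2)\boxtimes\cO(n)\boxtimes\cO,\qquad
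\cM_2=A\boxtimes\cO(1)\boxtimes\cO\boxtimes\cO(n).
\]
Let $\varphi_i:Z\lra\Pi_i$ be the morphism to a projective space defined by
$|\cM_i|$. Each $\varphi_i$ contracts one of the two factors $\BP^2$, while
$(\varphi_1,\varphi_2)$ embeds $Z$ in $\Pi_1\times\Pi_2$.

Place $\Pi_1$ and $\Pi_2$ as complementary linear subspaces in a projective space
$\Pi$. Then $\Pi\setminus(\Pi_1\cup\Pi_2)$ is a $\C^*$-bundle over
$\Pi_1\times\Pi_2$. Let $V\subset\Pi$ be its restriction to $Z$. This smooth
quasi-projective variety is the $\C^*$-bundle of
\begin{equation}\label{eq:bundle}
\cM_1\otimes\cM_2^{-1}=L\boxtimes\cO(1)\boxtimes\cO(n)\boxtimes\cO(-n).
\end{equation}
Its closure $\overline V$ is the union of the lines joining $\varphi_1(b)$ to
$\varphi_2(b)$ for $b\in Z$. Hence
\begin{equation}\label{eq:codim}
\overline V\setminus V=\varphi_1(Z)\cup\varphi_2(Z)
\quad\text{has codimension $3$ in }\overline V .
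\end{equation}
The projection $\tilde f:V\lra\BP^1$ is a smooth morphism with irreducible fibers.
Let $V_\infty$ be its fiber over $\infty$.

\begin{Lemma}\label{l:V}
There is an isomorphism $\pi_1(V\setminus V_\infty)\simeq G$ which takes the
meridian of $V_\infty$ to $z^{\pm1}$, with a sign depending only on conventions.
\end{Lemma}

\begin{pf}
The space $V\setminus V_\infty$ is a $\C^*$-bundle over
$Z'=Y\times\C\times\BP^2\times\BP^2$. Let $c\in H^2(Z',\Z)$ be its Chern class. In
the exact sequence
\[
\pi_2(Z')\lra\Z\lra\pi_1(V\setminus V_\infty)\lra\Gamma\lra1
\]
the first map is the evaluation of $c$. By (\ref{eq:bundle}), $c\bmod n$ is the
pull-back of $e$, so it vanishes on $\pi_2(Z')$. A line in one of the planes has
degree $n$. Hence the image of the first map is $n\Z$, and
$\pi_1(V\setminus V_\infty)$ is a central extension of $\Gamma$ by $\Z/n$.

By naturality of the transgression, the class of this extension pulls back to
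$c\bmod n$, up to a conventional sign. The map
$H^2(\Gamma,\Z/n)\lra H^2(Z',\Z/n)$ is injective. So the group is $G$, and the
loop in the fiber $\C^*$ corresponds to $z^{\pm1}$.

By (\ref{eq:bundle}), the restriction of $V$ to a copy of the factor $\BP^1$ is the
bundle $\C^2\setminus\{0\}\lra\BP^1$. Removing one fiber leaves $\C\times\C^*$, in
which the meridian of the removed fiber is homotopic to the loop in $\C^*$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{t:hol}]
Let $\nu=\dim V$, and let $X$ be the intersection of $\overline V$ with $\nu-2$
general hypersurfaces of a large degree $\ell\ge3$. By (\ref{eq:codim}) and
Bertini's theorem, $X$ is a smooth connected projective surface contained in $V$,
and $F=X\cap V_\infty$ is a smooth connected transverse intersection. By
adjunction $K_X$ is ample for large $\ell$. So $F$ has genus at least $2$, and $X$
contains no $(-1)$-curve.

We check that $f=\tilde f|_X$ is a Lefschetz fibration. Forms of degree $\ell$
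have arbitrary 2-jets at one point of $V$, and arbitrary 1-jets at two distinct
points. For a given point of $V$, lying on $X$ imposes $\nu-2$ conditions on the
equations, and being critical for $f$ imposes two more. At such a point
$d\tilde f\ne0$ is a nontrivial combination of the differentials of the equations,
so the Hessian of $f$ varies freely with their 2-jets. Its degeneracy is one
further condition. As $\nu+1>\dim V$, all critical points are nondegenerate for
general $X$. Likewise two critical points impose $2\nu$ conditions, while pairs of
points in a common fiber of $\tilde f$ form a variety of dimension $2\nu-1$. So the
critical values are distinct.

Finally we use the Lefschetz theorem for quasi-projective varieties
\cite[Part II, Section 1.2]{GM}: a general linear section of dimension at least
$2$ of a smooth connected locally closed subvariety of a projective space has the
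same fundamental group as the subvariety. Applied to $V\setminus V_\infty$ in the
$\ell$-th Veronese embedding, it shows that
\[
\pi_1(X\setminus F)\lra\pi_1(V\setminus V_\infty)
\]
is an isomorphism. It takes the meridian of $F$ to that of $V_\infty$. By
Lemma~\ref{l:V}, $f$ realizes $(G,z^{\pm1})$. Starting from $z^{-1}$ if necessary,
we realize $(G,z)$.
\end{pf}

\begin{Remark}\label{r:heis}{\rm
Let $G$ be the integral Heisenberg group, generated by $a,b$ with $z=[a,b]$
central. Then $G/\langle z\rangle=\Z^2$ is projective, and by Theorem~\ref{t:main}
the pair $(G,z)$ is realized in every genus $g\ge7$. No holomorphic Lefschetz
fibration realizes it. Indeed, the Albanese variety of $X$ would be an elliptic
curve $E$, and $\pi_1(F)\to G\to\Z^2=\pi_1(E)$ would be surjective. So $F\lra E$
would have degree $k>0$. But then the defining relator of $\pi_1(F)$ would map to
$z^{\pm k}\neq1$ in $G$.}
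\end{Remark}

\section{Multisections}\label{s:multi}

\begin{Definition}{\rm
A {\em singular multisection} of $f$ of genus $h$ and degree $k$ is a continuous
map $u:S\lra X$ from a closed connected oriented surface of genus $h$ such that
$f\circ u$ has degree $k$. For $k\ge1$ let $h_f(k)\in\{0,1,\dots,\infty\}$ be the
least genus of a singular multisection of degree $k$.}
\end{Definition}

For $w\in G$ let $\operatorname{cl}_G(w)$ be the least number of commutators with
product $w$. It is $0$ for $w=1$ and $\infty$ for $w\notin[G,G]$.

\begin{Proposition}\label{p:cl}
If $f$ realizes $(G,z)$, then $h_f(k)=\operatorname{cl}_G(z^k)$ for all $k\ge1$.
\end{Proposition}

\begin{pf}
Let $u$ have genus $h$ and degree $k$. Make it transverse to $F$ and remove small
disks around the points of $u^{-1}(F)$. The boundary loops map to conjugates of
$z^{\pm1}$, with total exponent $k$. As $z$ is central, the relation in the
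fundamental group of the punctured surface expresses $z^k$ as a product of $h$
commutators.

Conversely, such an expression gives a map to $X\setminus F$ from a surface of
genus $h$ with $k$ holes, which takes each boundary circle to a meridian. We fill
the holes by disks normal to $F$.
\end{pf}

Combining this with Theorem~\ref{t:main}, we obtain the following description.

\begin{Corollary}
The functions $h_f$ of Lefschetz fibrations over $S^2$ are exactly the functions
$k\mapsto\operatorname{cl}_G(z^k)$ which are not identically $\infty$, where $z$
is a central element of a finitely presented group $G$. \hfill$\Box$
\end{Corollary}

\begin{Example}{\rm
Let $G=\Z/m$ and let $z$ be a generator. By Theorem~\ref{t:hol} there is a
holomorphic Lefschetz fibration on a simply connected surface in which the degree
of every multisection is a multiple of $m$. For $m\ge2$ the fiber class is not
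primitive, and for $m\ge3$ there is no 2-section. So the answer to
\cite[Question 21]{BH} is negative.}
\end{Example}

\begin{Example}{\rm
Let $G$ be the quaternion group of order $8$ and $z=-1$, which is a commutator.
Finite groups are projective \cite{Ser}, so this pair comes from a holomorphic
Lefschetz fibration. Its fiber class is primitive. We have $h_f(k)=0$ for even
$k$ and $h_f(k)=1$ for odd $k$.}
\end{Example}

\begin{Example}{\rm
For the Heisenberg pair of Remark~\ref{r:heis} we have $z^k=[a^k,b]\ne1$. Hence
$h_f(k)=1$ for every $k\ge1$.}
\end{Example}

\end{document}
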